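\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Conductances, Bottlenecks and the Spectral Dimension\\ of Network Geometry with Flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network Geometry with Flavor grows a random cell-complex from copies of a $d$-dimensional regular polytope. Its spectral dimension $d_S$ has so far been estimated from numerical fits. Here we prove that $d_S$ exists for every regular polytope with $d\geq2$ and every flavor $s\in\{-1,0,1\}$. We show that it is the smaller of two numbers, one set by the conductance of typical branches and the other by rare bottlenecks, and we bound it explicitly on both sides. For simplices $d_S=2(d+s-1)+o(1)$ as $d\to\infty$, so the growth with $d$ is linear rather than quadratic. For hypercubes and orthoplexes $d_S$ tends to $4$, well above the fitted plateaus. For hypercubes with $s=1$ bottlenecks prevail in all sufficiently high dimensions, where $d_S=4-2/d$ exactly.
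\end{abstract}

\section{Introduction}

Cell-complexes describe interactions among groups of nodes, and they endow a network with a geometry. Network Geometry with Flavor (NGF) \cite{NGF,Hyperbolic} shows that such a geometry can arise from a combinatorial growth rule. Mulder and Bianconi \cite{MB} extended the model from simplices to all regular polytopes and asked how the building block shapes the network at large scales. For the degree distribution the answer is known analytically \cite{MB}, and rigorously for a wide class of simplicial models \cite{FIMS}.

Much less is known about the spectral dimension $d_S$, which governs diffusion and synchronization \cite{Sync}. From networks with $10^4$ nodes and $d\leq7$, Ref.~\cite{MB} fitted a quadratic dependence of $d_S$ on $d$ for simplices. It also fitted a saturation at $2.38$--$2.55$ for hypercubes and at $2.76$--$2.79$ for orthoplexes. Later studies of the spectrum of the NGF are numerical as well \cite{Sync,Torres,Nokkala,Moves}.

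The closest analytical results concern deterministic complexes \cite{BD,DK}. By a renormalization group calculation, Bianconi and Dorogovtsev \cite{BD} found $d_S\simeq2d\ln d$ for Apollonian and pseudo-fractal networks of large dimension, and $d_S=3.738\ldots$ for the planar Apollonian network. They observed numerically that the randomness of the NGF lowers $d_S$, and they left its prediction open. To our knowledge even the existence of $d_S$ has not been established for the NGF with $d\geq2$.

In this paper we prove that $d_S$ exists and is given by Eq.~(\ref{main}). This formula contains a conductance exponent for which we have no closed form in general. We control it well enough to obtain the bounds of Table~\ref{tab} in every dimension, the large-$d$ behavior of the three infinite families of polytopes, and an exact value for hypercubes with $s=1$ and large $d$.

Several tools are borrowed. The embedding in continuous time goes back to Ref.~\cite{AK}. Counting eigenvalues by cutting a recursive structure into independent pieces is familiar from random fractals \cite{Hambly} and random trees \cite{BES}, and we bound eigenvalues by the method of paths \cite{DS}. Submultiplicativity of the mean conductance appears in Ref.~\cite{GGP} for hierarchical networks with two terminals. The obstacle treated in Steps 3 and 4 of Appendix A is the one that Sabot studied through preserved equivalence relations on deterministic fractals \cite{Sabot}. Finally, rare traps are known to change exponents in random conductance models \cite{FM}.

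\section{Network Geometry with Flavor as a Branching Process}

Throughout, $d\geq2$ and a \emph{face} is a $(d-1)$-dimensional face. The regular polytope has $M$ nodes and $F$ faces, and a face has $m$ nodes. A node lies in $f$ faces and a link in $f_1$ faces. We use three standard properties of regular polytopes \cite{Coxeter}: the skeleton stays connected when one link is removed, the links not contained in a given face connect all $M$ nodes, and every symmetry of a face extends to the polytope. Unless stated otherwise, $C$ and $c$ are positive constants that may depend on the polytope and on the flavor.

The NGF starts from one polytope. Each step glues a new polytope to a face $\alpha$ chosen with probability proportional to $1+sn_\alpha$, where $n_\alpha+1$ is the number of polytopes containing $\alpha$.

Let us place $1+sn_\alpha$ \emph{active slots} on each face $\alpha$, and write $\alpha_x$ for the face of slot $x$. Every active slot rings at rate one. When $x$ rings it becomes inactive, and a polytope, also called $x$, is glued to $\alpha_x$. The \emph{children} of $x$ are $1+s$ new slots on $\alpha_x$ and one slot on each of the $F-1$ new faces. The successive networks are those of the NGF, and every ring increases the number of active slots by
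\begin{equation}
a=F-1+s .
\end{equation}

The \emph{branch} of a slot $y$ is the complex generated by $y$ and its descendants. Its \emph{root} is $\alpha_y$ and its \emph{age} is the time elapsed since $y$ was created. The age of a polytope is the time elapsed since it was glued. Slots that are active at the same time generate independent branches, whose law is invariant under the symmetries of the root.

A branch of age $t$ with $n_t$ polytopes has $1+an_t$ active slots. This is a Yule process with mean $e^{at}$. Thus $e^{-at}n_t$ converges almost surely to a positive limit, and $\E n_t^k\leq C_ke^{kat}$ for every $k$ \cite{AN}.

\section{Conductances and Bottlenecks}

Let $g$ be a function on the nodes of a branch. We denote by $\cE(g)$ the sum of $(g_i-g_j)^2$ over the links of the branch, and by $Q_0(g|\alpha)$ the same sum over the links of a face $\alpha$. We write $\osc_A g$ for the maximum minus the minimum of $g$ on a face or polytope $A$. It is convenient to use the weighted energy
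\begin{equation}
\cF(g)=\sum_{y\ {\rm active}}Q_0(g|\alpha_y),
\end{equation}
and we denote by $\cF_y$ the part of this sum that belongs to the branch of $y$.

For $(d,s)=(2,-1)$ we will not need $\cF$, and we set the exponent $b$ defined below to zero. In all other cases, when a slot rings, each link of its face is inherited by $f_1+s\geq1$ children. The link weights in $\cF$ are then at least one and never decrease. For $g$ vanishing on the root,
\begin{equation}
\cE(g)\leq\cF(g)\leq C\sum_{x\ {\rm polytope}}(\osc_xg)^2\leq C'\cE(g).
\label{compare}
\end{equation}
The last inequality holds because the new links of a polytope connect its nodes, so it is valid for $(2,-1)$ too. For $(d,s)\neq(2,-1)$ we also have the following property.
\begin{itemize}
\item[(P)] The faces of any $a$ of the $a+1$ children of a polytope connect all its nodes.
\end{itemize}
Indeed these faces cover all its links but at most one.

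For a branch of age $t$ and a function $\phi$ on its root, let
\begin{equation}
Q_t(\phi)=\min\{\cF(g):g=\phi\text{ on the root}\}=\sum_{i<j}w_{ij}(t)(\phi_i-\phi_j)^2 .
\end{equation}
The $w_{ij}\geq0$ are the conductances left after eliminating the other nodes, and the minimizer obeys the maximum principle \cite{LP}. The form $Q_t$ is nondecreasing in $t$. Let $\mu_t$ be the smallest constant, and $\sigma_t$ the largest random variable, such that
\begin{equation}
\E Q_t\leq\mu_tQ_0,\qquad Q_t\geq\sigma_tQ_0 .
\end{equation}
Both are nondecreasing and at least one.

Take the minimizer at time $t$, and extend it optimally into the branches that the active slots generate during a further time $u$. This gives $\E Q_{t+u}\leq\mu_u\E Q_t$, hence $\mu_{t+u}\leq\mu_t\mu_u$. By Fekete's lemma the \emph{conductance exponent}
\begin{equation}
b=\lim_{t\to\infty}\frac{\ln\mu_t}{t}=\inf_{t>0}\frac{\ln\mu_t}{t}
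\end{equation}
exists. The mean number of active slots containing a given root link is $e^{(f_1-1+s)t}$, and for a root node it is $e^{(f-1+s)t}$. We can bound $Q_t$ from below by keeping only the root links, and from above by taking $g$ constant off the root. Therefore
\begin{equation}
f_1-1+s\leq b\leq f-1+s<a .
\label{bbounds}
\end{equation}

Although $b$ is defined by an average over the most conducting mode, it also controls the least conducting mode of a single branch. In Appendix A we show that for every $0<\beta<b$ there is $u_0$ such that
\begin{equation}
\Prob\left(\sigma_{u+h}<e^{\beta u}(2+h)^{-C}\right)\leq e^{-h}\qquad\text{for all }u\geq u_0,\ h\geq0 .
\label{tail}
\end{equation}
The right-hand side is the probability that the first slot stays silent for a time $h$.

A few silent slots can isolate a large region. A \emph{chain} of length $k$ is a sequence of slots $x_1,\ldots,x_{k+1}$, each a child of the previous one. Its \emph{side slots} are the children of $x_i$ other than $x_{i+1}$, for $i\leq k$. A \emph{cut} colors the nodes of the polytopes $x_1,\ldots,x_k$ with $0$ and $1$, so that $\alpha_{x_1}$ has color $0$ and $\alpha_{x_{k+1}}$ has color $1$. Cuts exist, because a chain can leave behind a node of $\alpha_{x_1}$ at every step.

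The \emph{bottleneck number} $K$ is the minimum, over all chains and cuts, of the number of side slots whose face carries both colors. In Appendix B we find
\begin{equation}
\begin{array}{ll}
K=d(d+s)-1-s&\text{for simplices},\\
K=F-2&\text{for hypercubes and orthoplexes},\\
K\geq f_1+1&\text{for every regular polytope}.
\end{array}
\label{K}
\end{equation}

\section{Emergent Spectral Dimension}

Let $\rho_c(\lambda)$ be the limit, as the number of nodes diverges, of the fraction of eigenvalues of the Laplacian $L_{ij}=k_i\delta_{ij}-a_{ij}$ that do not exceed $\lambda$. Our main result is that, for every regular polytope with $d\geq2$ and every $s\in\{-1,0,1\}$, this limit exists almost surely for each $\lambda$, is deterministic, and satisfies
\begin{equation}
d_S:=2\lim_{\lambda\to0}\frac{\ln\rho_c(\lambda)}{\ln\lambda}=2\min\left\{\frac{a}{a-b},\,1+\frac Ka\right\}.
\label{main}
\end{equation}
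We denote the minimum by $D$ and prove the result in three parts.

\subsection{The large network limit}

Let $\cN_r(\lambda)$ count the eigenvalues at most $\lambda$ of a branch of age $r$, with zero boundary condition on the root. Take the NGF at time $t$ and delete from its Laplacian the rows and columns of the nodes present at time $t-r$. What remains is block diagonal, with one independent branch for each slot active at time $t-r$. By Cauchy interlacing, the deletion lowers the eigenvalue count by an amount between zero and the number of deleted nodes.

Asymptotically the deleted nodes are a fraction $e^{-ar}$ of all nodes, and there are $a/(M-m)$ active slots per node. By the law of large numbers, every limit point of the fraction of eigenvalues at most $\lambda$ lies in
\begin{equation}
\left[A_r(\lambda),\,A_r(\lambda)+e^{-ar}\right],\qquad A_r(\lambda)=\frac{a\,e^{-ar}}{M-m}\,\E\cN_r(\lambda).
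\label{bracket}
\end{equation}
This holds almost surely. Indeed the number of blocks grows exponentially, so Chebyshev's inequality and the Borel--Cantelli lemma apply along any arithmetic progression of times. Intermediate times are handled by refining the progression, since one polytope changes the count by at most $2M$. As $r$ is arbitrary, $\rho_c(\lambda)$ exists and lies in the interval (\ref{bracket}) for every $r$.

\subsection{Construction of slow modes}

Fix a chain and a cut attaining $K$. With positive probability a branch of age one consists exactly of the polytopes of this chain. Let it grow for a further time $u$. Define $g$ by the colors on the chain, and extend it by a constant into every branch whose root has one color. For large $u$, with probability at least $c$, the branch of $x_{k+1}$ alone gives $\sum_ig_i^2\geq ce^{au}$. The remaining $K$ branches are independent of it, and we can treat them in two ways.
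\begin{itemize}
\item[(1)] {\bf Typical branches}\\
We extend $g$ by the minimizers of $\cF$. By Markov's inequality and Eq.~(\ref{compare}), $\cE(g)\leq C\mu_u$ with probability at least $1/2$.
\item[(2)] {\bf Silent branches}\\
With probability $e^{-Ku}$ none of the $K$ slots rings, and then $\cE(g)\leq C$.
\end{itemize}
The Rayleigh principle and Eq.~(\ref{bracket}), with $r=u+1$, give
\begin{equation}
\rho_c(C\mu_ue^{-au})\geq ce^{-au},\qquad\rho_c(Ce^{-au})\geq ce^{-(a+K)u}.
\end{equation}
Hence $\rho_c(\lambda)\geq\lambda^{D+o(1)}$. For $(d,s)=(2,-1)$ we instead put $g=0$ inside the $K$ branches. Their root nodes have mean degree $O(u)$, so the first inequality holds with $u$ in place of $\mu_u$, and the conclusion is the same.

\subsection{Absence of further slow modes}

Fix $\epsilon>0$, put $\ell=\ln(1/\lambda)$, and consider a branch of age $r=D\ell/a$. We will show that for small $\lambda$
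\begin{equation}
\E\cN_r(\lambda^{1+2\epsilon})\leq C\ell\lambda^{-K\epsilon}.
\label{goal}
\end{equation}
Since $e^{-ar}=\lambda^D$ and $\epsilon$ is arbitrary, Eq.~(\ref{bracket}) then gives $\rho_c(\lambda)\leq\lambda^{D-o(1)}$, which completes the proof of Eq.~(\ref{main}).

We may assume that the branch has at most $\ell^2$ generations of polytopes, and that every polytope of age $u$ has at most $\lambda^{-\epsilon}e^{au}$ polytopes in its own branch. Indeed the mean number of polytopes in generation $k$ is at most $[(a+1)r]^k/k!$, and the moment bounds on $n_t$ show that the second condition fails with probability at most $C_ke^{ar}\lambda^{k\epsilon}$ for every $k$. The exceptional event is thus less likely than any power of $\lambda$. By the Cauchy--Schwarz inequality its contribution to Eq.~(\ref{goal}) is negligible.

For $(d,s)=(2,-1)$ we have $e^{ar}=1/\lambda$. If $g$ vanishes on the root, then $|g_i|$ is at most the sum of $\osc_xg$ over a polytope containing $i$ and its ancestors. Hence $\sum_ig_i^2\leq C\ell^2\lambda^{-1-\epsilon}\cE(g)$, which gives Eq.~(\ref{goal}). We now turn to the other cases.

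Call a slot of age $u$ \emph{open} if its branch has $\sigma_u\geq\lambda e^{au}$, and \emph{closed} otherwise. Slots with $u\leq\ell/a$ are open, so if $b=0$ all slots are open. If $b>0$, a slot of age $u\in[\ell/a,r]$ is closed with probability at most
\begin{equation}
\pi(u)=\lambda^{-\epsilon}\exp\left[-\frac{\ell-(a-b)u}{b}\right].
\end{equation}
To see this, put $u'=(au-\ell)/b+\epsilon\ell$, so that $\pi(u)=e^{-(u-u')}$. If $u'>u$ there is nothing to prove. Otherwise apply Eq.~(\ref{tail}) to $u'$ and $h=u-u'$, with $\beta$ close enough to $b$.

We \emph{pin} the nodes of the polytopes $x_1,\ldots,x_k$ of every chain of length $k\leq K$ that has at least $K$ closed side slots. Given the ringing times of a chain, its side branches are independent and no older than the polytope $x_1$. Since $\pi$ is increasing, the mean number of pinned nodes is at most
\begin{equation}
C\int_{\ell/a}^re^{a(r-u)}\pi(u)^K\,du\leq C\ell\lambda^{-K\epsilon}.
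\label{pinned}
\end{equation}
In fact the logarithm of the integrand is affine in $u$, so it suffices to check the endpoints. At $u=r$ we use $D\leq a/(a-b)$, and at $u=\ell/a$ we use $D\leq1+K/a$.

Let $g$ vanish on the root and on the pinned nodes. Take a polytope $x$ with ancestral line $x_0,\ldots,x_n=x$. Call $x_i$, with $i<n$, \emph{clean} if all its side slots along this line are open. We claim that the faces of the open side slots connect every node of a clean $x_i$ to a zero of $g$.

By (P) it suffices to connect one node of $x_i$, and we use induction on $i$. Consider the maximal run, possibly empty, of polytopes that are not clean and immediately precede $x_i$.
\begin{itemize}
\item If the run has at least $K$ closed side slots, then so does a final segment of length at most $K$. In this case $\alpha_{x_i}$ is pinned.
\item Otherwise the open side slots join some node of $\alpha_{x_i}$ to the face on which the run starts. If they did not, giving color $0$ exactly to the nodes joined to that face would produce a cut with fewer than $K$ two-colored side slots. The starting face is either the root or part of an earlier clean polytope.
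\end{itemize}
This proves the claim.

The polytopes $x_j$ with $j\geq n-K$ include a clean one, a pinned one, or $x_0$. Therefore every node $i$ of $x$ satisfies
\begin{equation}
|g_i|\leq\sum_{y\ \text{open side slot}}\osc_{\alpha_y}g+\sum_{j\geq n-K}\osc_{x_j}g .
\end{equation}
We square this inequality, apply Cauchy--Schwarz, and sum over $x$. An open slot $y$ of age $u$ obeys $(\osc_{\alpha_y}g)^2\leq C\lambda^{-1}e^{-au}\cF_y(g)$, and it appears for at most $\lambda^{-\epsilon}e^{au}$ choices of $x$. In the second sum each polytope appears for a bounded number of choices of $x$. Using $\sum_y\cF_y\leq C\ell^2\cF$ and Eq.~(\ref{compare}), we obtain
\begin{equation}
\sum_ig_i^2\leq C\ell^4\lambda^{-1-\epsilon}\cE(g).
\end{equation}
By the min-max principle, for small $\lambda$ the count $\cN_r(\lambda^{1+2\epsilon})$ does not exceed the number of pinned nodes. Equation~(\ref{goal}) now follows from Eq.~(\ref{pinned}).

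\section{Spectral Dimension and Building Blocks}

For $d=2$ and $s=-1$, Eq.~(\ref{main}) gives $d_S=2$ for every polygon. In all other cases Eq.~(\ref{bbounds}) yields
\begin{equation}
\frac{2(F-1+s)}{F-f_1}\leq d_S\leq\frac{2(F-1+s)}{F-f}=2\,\frac{\gamma-1}{\gamma-2},
\label{bounds}
\end{equation}
where $\gamma=1+a/(f-1+s)$ is the degree exponent found in Ref.~\cite{MB}. In particular $d_S>4$ requires $\gamma<3$, which only simplices achieve.

For the lower bound we must also check that $1+K/a\geq a/(F-f_1)$. For simplices this holds because $1+K/a\geq d\geq a/2$. For the other polytopes it suffices that $K(F-f_1)\geq Ff_1$. This follows from Eq.~(\ref{K}), since $f_1\leq(F-2)/2$ for hypercubes and orthoplexes, and $F\geq f_1(f_1+1)$ in the remaining cases.

\begin{table}
\centering
\caption{Bounds on the spectral dimension for $(d,s)\neq(2,-1)$, with $a=F-1+s$. The upper bounds for simplices and hypercubes include the refinements given in the text.}
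\label{tab}
\begin{tabular}{llllll}
\hline
polytope&$F$&$f$&$f_1$&lower bound&upper bound\\
\hline
simplex&$d+1$&$d$&$d-1$&$d+s$&$2d(d+s)/(d+1)$\\
hypercube&$2d$&$d$&$d-1$&$2a/(d+1)$&$\min\{2a/d,\,4-2/d\}$\\
orthoplex&$2^d$&$2^{d-1}$&$2^{d-2}$&$8a/(3F)$&$4a/F$\\
$p$-polygon&$p$&$2$&$1$&$2a/(p-1)$&$2a/(p-2)$\\
dodecahedron&$12$&$3$&$2$&$a/5$&$2a/9$\\
icosahedron&$20$&$5$&$2$&$a/9$&$2a/15$\\
24-cell&$24$&$6$&$3$&$2a/21$&$a/9$\\
120-cell&$120$&$4$&$3$&$2a/117$&$a/58$\\
600-cell&$600$&$20$&$5$&$2a/595$&$a/290$\\
\hline
\end{tabular}
\end{table}

For the three infinite families we can say more. Here $o(\cdot)$ refers to $d\to\infty$.
\begin{itemize}
\item[(1)] {\bf Simplices}\\
In Appendix C we show that, for $(d,s)\neq(2,-1)$,
\begin{equation}
a-b\geq1+\frac1d,\qquad a-b=1+\frac1d+o\left(\frac1d\right).
\label{bsimplex}
\end{equation}
Thus $a/(a-b)\leq d\leq1+K/a$, so typical branches always determine $d_S$. We obtain
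\begin{equation}
d+s\leq d_S\leq\frac{2d(d+s)}{d+1},\qquad d_S=2(d+s-1)+o(1).
\end{equation}
This excludes quadratic growth. It also confirms, for $d=3$ and for large $d$, the lowering of $d_S$ by randomness observed in Ref.~\cite{BD}. The planar random Apollonian network ($d=3$, $s=-1$) has $d_S\leq3$, and for large $d$ the factor $\ln d$ of the deterministic networks disappears.

\item[(2)] {\bf Hypercubes}\\
Equation~(\ref{bounds}) gives $d_S=4-O(1/d)$ for every flavor. For $s=1$ we have $a=2d$ and $1+K/a=2-1/d$, so $d_S\leq4-2/d$. For this flavor Appendix C gives
\begin{equation}
b\geq d-\frac13-o(1).
\label{bcube}
\end{equation}
Once $b\geq d-1/2$ we have $a/(a-b)\geq2-2/(2d+1)>2-1/d$. Bottlenecks then prevail, and
\begin{equation}
d_S=4-\frac2d\qquad\text{for $s=1$ and all sufficiently large $d$}.
\end{equation}
A theory based only on the typical conductance would give the wrong exponent here.

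\item[(3)] {\bf Orthoplexes}\\
In Appendix D we show that for every flavor
\begin{equation}
\lim_{d\to\infty}\frac ba=\frac12 .
\label{bortho}
\end{equation}
Since $K/a\to1$, we again find $d_S\to4$.
\end{itemize}

These results concern the infinite network. They show that the fits of Ref.~\cite{MB} do not extrapolate to that limit. A slow crossover is a plausible explanation, since a complex of $7$-dimensional hypercubes with $10^4$ nodes has only about $155$ cells, but we have not analysed finite-size corrections.

\section{Conclusions}

We have proved that Network Geometry with Flavor has a spectral dimension for every regular polytope with $d\geq2$ and each of the three flavors. Two mechanisms compete to determine it: the growth of the conductance of typical branches, and the isolation of large regions by $K$ silent slots. The first dominates for simplices, where $d_S=2(d+s-1)+o(1)$. The second dominates for high-dimensional hypercubes with preferential attachment, where $d_S=4-2/d$. For hypercubes and orthoplexes of any flavor the limiting value is four.

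Some questions remain open. We have no closed form for $b$ at fixed $d$, and we have not located the dimension at which bottlenecks take over for hypercubes. Equation~(\ref{main}) also leaves room for subpolynomial corrections to $\rho_c(\lambda)\propto\lambda^{d_S/2}$. It would be natural to extend the method to normalized and higher-order Laplacians \cite{Sync,Torres}.

\appendix
\section*{Appendix A: Derivation of Eq.~(\ref{tail})}

We view all potential slots as an $(a+1)$-ary tree. The state $\omega_t$ of a branch is the finite set of slots that have rung, and $Q$ is an increasing function of the state. If two processes use the same Poisson clocks, inclusion between their states is preserved.

\paragraph{Step 1: a variance bound.}
Fix $\phi$ with values in $[0,1]$. Let $H_u(\omega)$ be the mean of $Q(\phi)$ after evolving from $\omega$ for a time $u$. For an active slot $y$ put $\Delta_yH_u=H_u(\omega\cup\{y\})-H_u(\omega)$. Then
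\begin{equation}
0\leq\Delta_yH_u\leq C\mu_u,\qquad\sum_y\Delta_yH_u\leq CH_u .
\label{increments}
\end{equation}
Positivity follows from monotonicity. For the next inequality, couple the two processes outside the branch of $y$, and keep there the minimizer of the process started from $\omega$, which has values in $[0,1]$. Set it to zero on the new nodes of the polytope $y$ and extend it optimally into the branches of the children. The mean extra energy is at most $C\mu_u$.

For the last inequality, let $g$ be the minimizer in state $\omega$. Extending $g$ to a new polytope $y$ by one of its values on $\alpha_y$ gives $\Delta_yH_0\leq CQ_0(g|\alpha_y)$, so $\sum_y\Delta_yH_0\leq CH_0$. The generator $\sum_y\Delta_y$ commutes with the evolution, so the same holds for $H_u$. All these quantities have finite moments, because $Q(\phi)\leq C(1+|\omega|)$.

The martingale $H_{T-t}(\omega_t)$ has predictable quadratic variation $\int\sum_y(\Delta_yH_{T-t})^2dt$. By Eq.~(\ref{increments}),
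\begin{equation}
\E\Var\left(Q_T(\phi)\,|\,\omega_r\right)\leq C\mu_T\int_0^{T-r}\mu_u\,du .
\label{variance}
\end{equation}
By polarization the same bound holds for each $w_{ij}(T)$.

\paragraph{Step 2: some pairs of root nodes are well connected.}
For large $t$, let $T\in[0,t]$ maximize $\mu_Te^{-bT/2}$. Since $\mu_T=e^{bT+o(T)}$ with $b>0$, we have $T/t\to1$. Moreover the integral in Eq.~(\ref{variance}) is at most $(2/b)e^{-br/2}\mu_T$.

Choose a pair such that $X=w_{ij}(T)/\mu_T$ has mean at least $c_0$, where $c_0>0$ is independent of $t$. Then $\E X^2\leq C$ and $\E\Var(X|\omega_r)\leq Ce^{-br/2}$. By the Paley--Zygmund inequality, $\E[X|\omega_r]\geq c_0/2$ with probability at least some $p_0>0$, independent of $r$ and $t$.

Given $\delta>0$, choose $r$ and then $n$, independently of $t$, so that each of the events
\[
\Prob\left(|X-\E[X|\omega_r]|>c_0/4\ \big|\ \omega_r\right)>\delta\qquad\text{and}\qquad|\omega_r|>n
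\]
has probability at most $p_0/3$. There is then a state of size at most $n$ from which, after a time $T-r$, the inequality
\[
Q(\phi)\geq\tfrac14c_0\mu_T(\phi_i-\phi_j)^2\qquad\text{for all }\phi
\]
holds with probability at least $1-\delta$. This event is increasing in the state. For a large $R$ independent of $t$, the state $\omega_R$ contains all states of size at most $n$ with probability at least $1-\delta$. The inequality therefore holds at time $t+R$ with probability at least $1-2\delta$.

The same is true for every pair in the orbit of $\{i,j\}$ under the symmetries of the root. Hence, for every $\beta<b$, there are orbits $O_t$ such that with probability tending to one
\begin{equation}
Q_t(\phi)\geq e^{\beta t}(\phi_i-\phi_j)^2\qquad\text{for all $\phi$ and all }\{i,j\}\in O_t .
\label{strong}
\end{equation}

\paragraph{Step 3: a property of orbits.}
An orbit need not connect the root, as the diagonals of a square show. We use a weaker property. Join two nodes of the polytope whenever they form a pair of a given orbit in some face. Then every connected component meets every face.

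If the faces are simplices or pentagons, each orbit connects a face, and the claim is immediate. For the hypercube an orbit consists of the pairs differing in a fixed number of coordinates, so any given coordinate can be switched. For the 24-cell the only orbit besides the links consists of antipodal pairs of an octahedron. Such a pair meets all triangles of the octahedron, so a component passes from a face to all adjacent faces.

For the 120-cell the orbits are the pairs at distance $1,\ldots,5$ in a dodecahedron. Distances $1$ and $2$ connect the dodecahedron, even in an even number of steps, because they connect each pentagon in this way. Steps of length $4$ and $3$ are these same steps composed with the antipodal map, so they connect it too.

For distance $5$, fix a node $v$ and the four faces containing it. The central inversion of each face extends to a symmetry of the 120-cell. This symmetry preserves the component of $v$, because it sends $v$ to its antipode in the face. It equals $-1$ times the reflection in the hyperplane orthogonal to the centre of the face. The four centres are linearly independent and at mutual angle $\pi/5$. By the classification of finite reflection groups \cite{Coxeter}, the four reflections generate the whole symmetry group $H_4$. Their even products form the rotation group, which is transitive on nodes, so there is only one component.

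\paragraph{Step 4: all pairs are well connected.}
Fix $0<\beta<b$ and $\delta<1/4$. Let $\nu_t\geq1$ be the largest median of $\sigma_t$, and observe a branch at time $r+t$. Call a slot active at time $r$ \emph{good} if its branch has $\sigma_t\geq\nu_t$.

Suppose that $|\omega_r|\leq n$, and that the branch of every slot created by time $r$ satisfies Eq.~(\ref{strong}) at age $t$, hence also later. By Step 3 and induction on the generation, every root node is joined to the face of every such slot by at most $C_n$ pairs of $O_t$. For a good slot $y$ and any $g$ it follows that
\begin{equation}
Q_0(g|{\rm root})\leq\frac{C_1}{\nu_t}\cF_y(g)+C_ne^{-\beta t}\cF(g),
\label{onegood}
\end{equation}
where $C_1$ does not depend on $r$, $n$ or $t$.

Since $\beta<a$, we can fix $r$ and $n$ so that, for all $t$, with probability at least $1-\delta$ we have $|\omega_r|\leq n$ and at least $2C_1e^{\beta r}$ good slots. Only finitely many potential slots are involved, so for large $t$ the remaining supposition fails with probability at most $\delta$. Averaging Eq.~(\ref{onegood}) over the good slots, we find that with probability at least $1-2\delta$
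\begin{equation}
\frac1{\sigma_{t+r}}\leq\frac{e^{-\beta r}}{2\nu_t}+C_ne^{-\beta t}.
\label{catchup}
\end{equation}
The same bound therefore holds for $1/\nu_{t+r}$. Thus $\zeta_t=e^{\beta t}/\nu_t$ obeys $\zeta_{t+r}\leq\zeta_t/2+C_ne^{\beta r}$ for large $t$, and it is bounded. We insert this in Eq.~(\ref{catchup}). Since $\beta$ and $\delta$ are arbitrary,
\begin{equation}
\Prob(\sigma_t\geq e^{\beta t})\to1\qquad\text{for every }\beta<b .
\label{typical}
\end{equation}

\paragraph{Step 5: the rate.}
By (P) there is $\eta\in(0,1)$ such that a branch has $\sigma\geq\eta A$ whenever its first slot has rung and all children but at most one have $\sigma\geq A$. Put $\Lambda=\binom{a+1}{2}$, $\delta=1/(8\Lambda)$ and $q_k(h)=\Prob(\sigma_{u+h}<\eta^ke^{\beta u})$. For large $u$, Eq.~(\ref{typical}) gives $q_0\leq\delta$.

If the first slot is silent up to time $h$, the branch is a fresh one of age $u$. Conditioning on the first ring therefore gives
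\[
q_{k+1}(h)\leq\delta e^{-h}+\Lambda\int_0^he^{-(h-h')}q_k(h')^2\,dh' .
\]
By induction, $q_k(h)\leq2\delta e^{-h}+4^{-2^k}/(2\Lambda)$. Taking $k=\lceil\log_2(2+h)\rceil$ proves Eq.~(\ref{tail}).

\section*{Appendix B: Derivation of Eq.~(\ref{K})}

For simplices, the number of nodes of color $1$ on $\alpha_{x_i}$ goes from $0$ to $d$ and changes by at most one per step. For each $j=0,\ldots,d-1$ there is thus a step from $j$ to $j+1$. At this step all $a$ side slots are two-colored, except that for $j=0$ the $1+s$ slots on the entry face are not. Hence $K\geq da-1-s$, and the chain made of exactly these $d$ steps gives equality.

For a general polytope, let $\kappa$ be the minimum number of two-colored faces in a nonconstant coloring. Such a coloring cuts at least two links, and a link is the intersection of the faces containing it. Thus $\kappa\geq f_1+1$.

If a cut of a chain is nonconstant on exactly one polytope, the entry and exit faces of that polytope have colors $0$ and $1$, so all its two-colored faces carry side slots. Otherwise, the first nonconstant polytope has a one-colored entry face and the last has a one-colored exit face. Together they contribute at least $2(\kappa-1)$ two-colored side slots. In both cases the count is at least $\kappa\geq f_1+1$.

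In a hypercube or an orthoplex, two disjoint faces are opposite and contain all nodes, and every other face meets both. The first case therefore gives exactly $F-2$, and it remains to show that $\kappa\geq F/2$.

In the hypercube, either each of the $d$ pairs of opposite faces contains a two-colored face, or some pair has colors $0$ and $1$ and the other $2d-2$ faces are two-colored. In the orthoplex, suppose that some antipodal pair of nodes has two colors. Exchanging these nodes matches the faces in pairs, and at least one face of each pair is two-colored. If there is no such antipodal pair, every face is two-colored.

\section*{Appendix C: Derivation of Eqs.~(\ref{bsimplex}) and (\ref{bcube})}

In this appendix $C$ and $c$ are absolute constants, and the $o(1)$ terms are uniform in time. For a quantity $z$ attached to a branch of age $t$, let $\hat z$ be its value for a polytope whose children carry independent branches of age $t$. Conditioning on the first ring gives
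\begin{equation}
\frac{d}{dt}\E z=\E\hat z-\E z .
\label{backward}
\end{equation}

\paragraph{Recursion for simplices.}
Label the root nodes $1,\ldots,d$ and the new node $0$. By symmetry $\E w_{ij}=\mu_t$. Let $Z_{ij}$ be the sum of $w_{ij}$ over the children containing $i$ and $j$. It has $d-1+s$ terms for a root link and $d-1$ terms for a new link. Eliminating node $0$ gives
\begin{equation}
\hat w_{ij}=Z_{ij}+\frac{Z_{0i}Z_{0j}}{B},\qquad B=\sum_{i=1}^dZ_{0i}.
\label{recsimplex}
\end{equation}
Put $V=\sum_i(Z_{0i}-B/d)^2$, so that $\sum_{i\neq j}Z_{0i}Z_{0j}/B=B(1-1/d)-V/B$. Since $\E B=d(d-1)\mu_t$, Eq.~(\ref{backward}) becomes
\begin{equation}
\frac{d\mu_t}{dt}=\left(a-1-\frac1d\right)\mu_t-\frac{\E[V/B]}{d(d-1)} .
\label{exact}
\end{equation}
This proves the inequality in Eq.~(\ref{bsimplex}).

\paragraph{Recursion for hypercubes with $s=1$.}
On a square $\{\pm1\}^2$ write $g=g_0+g_1\xi_1+g_2\xi_2+g_{12}\xi_1\xi_2$, and define $q(g)=g_1^2+g_2^2+\sqrt2\,g_{12}^2$. Over each square $\psi$ of the root, the new hypercube contains a three-dimensional cube with four side squares and a top square. For large $d$ and any $g$,
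\begin{equation}
\sum_{\rm sides}q+(d-2)\,q_{\rm top}\geq\frac53\,q_\psi .
\label{cubeineq}
\end{equation}
Indeed the modes decouple by symmetry. If the top carries $y$ times the bottom mode, the left-hand side equals
\begin{align*}
&\tfrac12(1+y)^2+\tfrac12(1+\sqrt2)(1-y)^2+(d-2)y^2&&\text{for }\xi_1\text{ or }\xi_2,\\
&(1+y)^2+\sqrt2(1-y)^2+\sqrt2(d-2)y^2&&\text{for }\xi_1\xi_2 .
\end{align*}
In both cases the minimum over $y$ tends to $(1+1/\sqrt2)q_\psi$ as $d\to\infty$, and $1+1/\sqrt2>5/3$.

We define weights $z_\psi$ on the root squares recursively. For a slot that has not rung, $z_\psi=1$. Otherwise let $Z_\chi$ be the sum of $z_\chi$ over the children containing the square $\chi$, and put
\begin{equation}
\hat z_\psi=Z_\psi+\frac{5}{3(d-2)}\min_\chi Z_\chi ,
\label{reccube}
\end{equation}
where $\chi$ runs over the five new squares above $\psi$. Here $Z_\psi$ has $d-1$ terms and each $Z_\chi$ has $d-2$. A side square lies above $d-2$ root squares, and a top square above one. By Eq.~(\ref{cubeineq}) and induction on the tree, $Q_t$ is therefore at least a positive $d$-dependent constant times $\sum_\psi z_\psi q_\psi$. So $b$ is at least the growth rate of $\E z_\psi$.

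\paragraph{Second moments.}
We treat the two recursions together. Let $z$ be the weight of a root link in the simplex, or of a root square in the hypercube. Let $z'$ be the weight of an adjacent one, where adjacent links share a node and adjacent squares share a link. Put
\[
\bar z=\E z,\qquad X=\E z^2/\bar z^2,\qquad Y=\E(z-z')^2/\bar z^2 .
\]
Each $Z$ is a sum of at most $d$ independent terms. If $Z$ and $Z'$ are adjacent, and both are in the root or both are new, they involve the same children except for one each. Hence
\begin{equation}
\E Z^2\leq(dX+d^2)\bar z^2,\qquad\E(Z-Z')^2\leq(dY+2X)\bar z^2 .
\label{Zmoments}
\end{equation}

The same two bounds, multiplied by $1+o(1)$, hold for $\E\hat z^2$ and $\E(\hat z-\hat z')^2$. For simplices this follows from the triangle inequality in $L^2$, because symmetry and $\sum_iZ_{0i}^2\leq B^2$ give
\[
\E\frac{Z_{01}^2Z_{02}^2}{B^2}\leq\frac{\E Z_{02}^2}{d-1},\qquad
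\E\frac{Z_{01}^2(Z_{02}-Z_{03})^2}{B^2}\leq\frac{\E(Z_{02}-Z_{03})^2}{d-2}.
\]
For hypercubes it follows from the prefactor $O(1/d)$ in Eq.~(\ref{reccube}). Here the difference of the two minima is at most a bounded sum of terms $|Z-Z'|$ over adjacent new squares.

In both cases $d\ln\bar z/dt\geq d-3$, so Eq.~(\ref{backward}) yields
\begin{align*}
dX/dt&\leq(1+o(1))(dX+d^2)-2(d-3)X,\\
dY/dt&\leq(1+o(1))(dY+2X)-2(d-3)Y.
\end{align*}
Initially $X=1$ and $Y=0$. For large $d$ it follows that $X\leq2d$ and $Y\leq5$ at all times. Thus
\begin{equation}
\E Z^2\leq3d^2\bar z^2,\qquad\E(Z-Z')^2\leq9d\,\bar z^2 .
\label{selfav}
\end{equation}

\paragraph{Conclusion for hypercubes.}
Each side square is adjacent to the top, so Eq.~(\ref{selfav}) gives $\E\min_\chi Z_\chi\geq(d-2-12\sqrt d)\bar z$. Therefore $d\ln\bar z/dt\geq d-2+5/3-o(1)$, which proves Eq.~(\ref{bcube}).

\paragraph{Conclusion for simplices.}
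Equation~(\ref{selfav}) gives $\E V=\frac{d-1}{2}\E(Z_{01}-Z_{02})^2\leq5d^2\mu_t^2$. Put $B_0=d^{4/3}\mu_t$. Since $V\leq B^2$,
\begin{equation}
\E[V/B]\leq\frac{\E V}{B_0}+\left[\E V\;\Prob(B<B_0)\right]^{1/2}.
\label{VB}
\end{equation}
Now $B$ is a sum of $d$ independent copies of $\sum_jw_{1j}(t)$. Let $t\geq1$. With probability at least $c(\ln d)/d$, a branch first rings at a time $\tau\leq(\ln d)/(2d)$. In that case $\sum_jw_{1j}(t)\geq\sum_{j=2}^dZ_{1j}(t-\tau)$.

Given $\tau$, the last sum has mean at least $cd^2\mu_{t-\tau}\geq cd^{3/2}\mu_t$, because $d\ln\mu_t/dt\leq d$ by Eq.~(\ref{exact}). By Eq.~(\ref{selfav}) and the Paley--Zygmund inequality, it exceeds half its mean, and hence $B_0$, with probability at least $c$. Therefore
\[
\Prob(B<B_0)\leq\left(1-c\,\frac{\ln d}{d}\right)^d\to0 .
\]
Equation~(\ref{VB}) now gives $\E[V/B]=o(d)\mu_t$ uniformly for $t\geq1$. Inserting this in Eq.~(\ref{exact}) completes the proof of Eq.~(\ref{bsimplex}).

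\section*{Appendix D: Derivation of Eq.~(\ref{bortho})}

Equation~(\ref{bbounds}) gives $\limsup b/a\leq1/2$. For the converse, fix $0<\theta<\theta'<1/2$ and an integer $n\geq10$, and put $\beta=\theta F$. Let the first slot of a branch ring at time zero. Let $R(t)$ be the mean effective resistance between two root nodes $i$ and $j$, for the weights of $\cF$. It is nonincreasing, at most one, and the same for all pairs, because the root is a simplex.

We select slots as they ring, keeping track of a set $S$ that initially contains the other $d-2$ root nodes. The \emph{family} of $i$ initially consists of the first polytope.
\begin{itemize}
\item While the family has fewer than $n$ members, a child of a member joins it upon ringing, provided that its face contains $i$ and at least a quarter of $S$.
\item Afterwards, a child of a member becomes a \emph{terminal} of $i$ upon ringing, provided that its face satisfies the same conditions and does not contain $j$. We stop at $n$ terminals.
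\end{itemize}
The same procedure runs simultaneously with $i$ and $j$ exchanged. Whenever a slot is selected, $S$ is intersected with its face. Thus $|S|\geq(d-2)4^{-4n}$ at all times.

The faces of an orthoplex arise from a given face by keeping or replacing each node, in all $2^d$ ways. The set $S$ takes at most $4n$ values, and their sizes diverge with $d$. By the law of large numbers, only a fraction $o(1)$ of the children of a member ever fail the condition on $S$. Every other child of the required type stays active until it is selected.

For large $d$, a family of size $k<n$ therefore grows at rate at least $k\theta'F$, and its terminals arrive at rate at least $nF/5$. The time $T$ at which both procedures have ended satisfies
\begin{equation}
\E e^{\beta T}\leq2\left(1-\frac{5\theta}{n}\right)^{-n}\prod_{k=1}^{n-1}\left(1-\frac{\theta}{k\theta'}\right)^{-1}\leq C_*n^{\theta/\theta'},
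\end{equation}
where $C_*$ depends only on $\theta$ and $\theta'$.

Pick a node $o$ in the final set $S$. It lies on the faces of all $2n$ terminals. No terminal belongs to a family, so the branches of the terminals are disjoint, and their evolution after ringing is independent of the selection. Send a current $1/n$ from $i$ to $o$ through each terminal of $i$, and a current $1/n$ from $o$ to $j$ through each terminal of $j$. Thomson's principle \cite{LP} gives
\begin{equation}
R(t)\leq\frac2n\,\E\left[R(t-T)\,\mathbf 1_{T\leq t}\right]+\Prob(T>t).
\end{equation}

Choose $n$ so that $2C_*n^{\theta/\theta'-1}\leq1/2$. Then $U(t)=\sup_{u\leq t}e^{\beta u}R(u)$ is finite and satisfies $U(t)\leq U(t)/2+\E e^{\beta T}$. Hence $R(t)\leq Ce^{-\beta t}$.

By Jensen's inequality, the mean minimal energy of the function equal to one at $i$ and zero on the rest of the root is at least $1/R(t)$. Extending that function optimally into the branches of the $a+1$ children shows that this energy is at most $C\mu_t$. Therefore $b\geq\theta F$ for all large $d$. Since $\theta<1/2$ is arbitrary, Eq.~(\ref{bortho}) follows.

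\end{document}
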